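\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\BA}{{\mathbb {A}}}
\newcommand{\BC}{{\mathbb {C}}}
\newcommand{\CH}{{\mathcal {H}}}
\newcommand{\Fg}{{\mathfrak {g}}}
\newcommand{\Fn}{{\mathfrak {n}}}
\newcommand{\Fp}{{\mathfrak {p}}}
\newcommand{\bs}{\backslash}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\disc}{{\mathrm{disc}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\seg}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

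\title[Arthur Parameters and Degenerate Principal Series]
{Arthur Parameters, Degenerate Principal Series and Fourier Coefficients on Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F70, 22E50; Secondary 11F30, 22E55}
\keywords{Arthur Parameters, Fourier Coefficients, Degenerate Principal Series, Nilpotent Orbits}

\begin{abstract}
Jiang and Liu proved that the partitions supporting Fourier coefficients of a
discrete automorphic representation of $\Sp_{2n}$ are bounded by the
Barbasch-Vogan dual of the partition attached to its Arthur parameter. We give a
short and elementary proof. One unramified local component is realized in two
degenerate principal series, and these bound the ranks of the powers of the
nilpotent element which defines the Fourier coefficient.
\end{abstract}

\maketitle


\section{Introduction}

The size of an automorphic representation can be measured by the nilpotent orbits
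along which it has nonzero Fourier coefficients. For the discrete spectrum of a
classical group, Jiang conjectured in \cite{J14} that this size is controlled by
the Arthur parameter, and Jiang and Liu proved the first part of his conjecture
for symplectic groups in \cite{JL16}. The purpose of this paper is to derive their
theorem, together with the second part of the conjecture, directly from the Satake
parameter at one place.

Let $F$ be a number field with ring of adeles $\BA$, let $\psi_F$ be a nontrivial
character of $F\bs\BA$, and let $\Fg$ be the Lie algebra of $\Sp_{2n}$. The Jordan
types of nilpotent elements of $\Fg$ are the {\bf symplectic} partitions of $2n$,
those in which every odd part has even multiplicity. Partitions are ordered by
dominance.

In \cite[Section 2]{JL15}, a symplectic partition $\ul{p}$ and a family $\ul{a}$ of
square classes determine an element $X=X_{\ul{p},\ul{a}}\in\Fg(F)$ of Jordan type
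$\ul{p}$ and a cocharacter $\CH=\CH_{\ul{p}}$ defined over $F$. If $\Fg_i$ denotes
the subspace on which $\Ad(\CH(t))$ acts by $t^i$, then $X\in\Fg_{-2}$. We need
nothing else about this construction. Put $V_{\ul{p},2}=\exp(\Fg_{\geq2})$ and
$\psi_{\ul{p},\ul{a}}(u)=\psi_F(\tr(X\log u))$. The corresponding Fourier
coefficient of an automorphic form $\varphi$ is
\begin{equation}\label{fc}
\varphi^{\psi_{\ul{p},\ul{a}}}(g)=
\int_{V_{\ul{p},2}(F)\bs V_{\ul{p},2}(\BA)}\varphi(ug)\,\psi_{\ul{p},\ul{a}}(u)^{-1}\,du.
\end{equation}
An irreducible automorphic representation $\pi$ of $\Sp_{2n}(\BA)$ has a nonzero
Fourier coefficient attached to $\ul{p}$ if \eqref{fc} is nonzero for some
$\varphi\in\pi$, $\ul{a}$ and $g$. The maximal such partitions form the set
$\Fp^m(\pi)$.

A discrete global Arthur parameter $\psi\in\wt{\Psi}_2(\Sp_{2n})$ is a formal sum
$$
\psi=(\tau_1,b_1)\boxplus\cdots\boxplus(\tau_r,b_r)
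$$
of distinct pairs. Each $\tau_i$ is a self-dual unitary cuspidal representation of
$\GL_{a_i}(\BA)$ with central character $\omega_{\tau_i}$, and one requires
$\sum a_ib_i=2n+1$ and $\prod\omega_{\tau_i}^{b_i}=1$. Either $\tau_i$ is of
symplectic type and both $a_i$ and $b_i$ are even, or $\tau_i$ is of orthogonal
type and $b_i$ is odd. The partition attached to $\psi$ is
$\ul{p}(\psi)=[b_1^{a_1}\cdots b_r^{a_r}]$.

\begin{thm}[Sections 1.3--1.5 and Theorem 1.5.2, \cite{Ar13}]\label{arthur}
The space $L^2_\disc(\Sp_{2n}(F)\bs\Sp_{2n}(\BA))$ is the direct sum, over
$\psi\in\wt{\Psi}_2(\Sp_{2n})$, of the members of the automorphic $L^2$-packets
$\wt{\Pi}_\psi(\epsilon_\psi)$. If $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$, then at
almost all finite places $v$ the representations $\pi_v$ and $\tau_{i,v}$ are
unramified, and the $2n+1$ Satake eigenvalues of $\pi_v$ are
$$
z\,|\varpi_v|^{\frac{b_i-1}{2}},\ z\,|\varpi_v|^{\frac{b_i-3}{2}},\ \ldots,\
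z\,|\varpi_v|^{\frac{1-b_i}{2}}.
$$
Here $1\leq i\leq r$, $z$ runs over the $a_i$ Satake eigenvalues of $\tau_{i,v}$,
and $\varpi_v$ is a uniformizer.
\end{thm}

Only the assertion about Satake eigenvalues will be used.

Let $\ul{q}$ be a partition of $2n+1$ in which every even part has even
multiplicity, and let $\ul{q}^-$ be obtained by subtracting $1$ from its smallest
part. The collapse $(\ul{q}^-)_{\Sp}$ is the largest symplectic partition dominated
by $\ul{q}^-$. As in \cite[Definition 4.3]{JL16}, the {\bf Barbasch-Vogan dual}
(\cite{BV85}) of $\ul{q}$ is the transpose
$$
\eta(\ul{q})=\eta_{\Fg^\vee,\Fg}(\ul{q})=((\ul{q}^-)_{\Sp})^t.
$$

\begin{conj}[Conjecture 4.2, \cite{J14}]\label{conj}
Let $\psi\in\wt{\Psi}_2(\Sp_{2n})$.
\begin{enumerate}
\item If $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$ and $\ul{p}>\eta(\ul{p}(\psi))$, then
$\ul{p}\notin\Fp^m(\pi)$.
\item If $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$ and $\ul{p}\in\Fp^m(\pi)$, then
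$\ul{p}\leq\eta(\ul{p}(\psi))$.
\item Some $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$ satisfies
$\eta(\ul{p}(\psi))\in\Fp^m(\pi)$.
\end{enumerate}
\end{conj}

Part (1) is the main theorem (Theorem 1.3) of \cite{JL16}. We prove it in the
following stronger form.

\begin{thm}\label{main}
Let $\psi\in\wt{\Psi}_2(\Sp_{2n})$ and $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$. If $\pi$
has a nonzero Fourier coefficient attached to $\ul{p}$, then
$\ul{p}\leq\eta(\ul{p}(\psi))$. In particular, Parts (1) and (2) of Conjecture
\ref{conj} hold for every $\psi$.
\end{thm}

The statement is known, and our contribution is the proof. The argument for Part
(1) in \cite{JL16} starts from the classification of the unramified unitary dual
(\cite{MT11}). It continues with an induction through Fourier-Jacobi modules on
symplectic and metaplectic groups, the theory of composite partitions, and a case
analysis of collapses and expansions. Jiang and Liu later proved Part (2), also
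for other classical groups, in \cite{JL21}. There they reduce to strongly negative
representations and quote Okada's determination of the wavefront sets of spherical
Arthur representations (\cite{O21}; see also \cite{CMBO21}). Okada's theorem rests
on the local character expansion, wavefront sets for finite reductive groups, and
perverse sheaves on the dual group. Local analogues of the upper bound for entire
Arthur packets have recently been obtained by Atobe and Ciubotaru (\cite{AC26}) for
split classical $p$-adic groups, for large $p$ and under a further condition, and
by Adams, Ionov, Mason-Brown and Vogan (\cite{AIMV26}) for real groups.

None of these results is used here. Beyond Theorem \ref{arthur}, we quote three
standard facts: unramified representations are classified by their Satake
parameters, infinitely many places split completely in a finite extension of $F$,
and twisted Jacquet functors are exact.

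The idea is that $\ul{p}\leq\eta(\ul{p}(\psi))$ is a list of upper bounds for the
ranks of the powers $X^j$, and that different bounds may be proved with different
realizations of $\pi_v$. Take for instance $\psi=(1,7)\boxplus(1,3)\boxplus(1,1)$
for $\Sp_{10}$, so that $\eta(\ul{p}(\psi))=[2^41^2]$. An unramified component
$\pi_v$ occurs in a representation induced from a character of $\GL_5$, and this
forces $X^2=0$. It also occurs in one induced from a character of
$\GL_2\times\Sp_6$, and this forces $\rank X\leq4$. The two conditions together say
that $\ul{p}\leq[2^41^2]$. Two induced representations suffice for every $\psi$.
The first is essentially the one used in \cite{JL16}. Adding the second takes the
place of the descent in \cite{JL16} and of Okada's theorem in \cite{JL21}.

Several ingredients are due to others. The choice of the place $v$ comes from
\cite[Section 6]{JL16}. The regrouping \eqref{regroup} underlies the construction
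of strongly negative representations in \cite{MT11}. Lemma \ref{loc} is a case of
the localization principle of Bernstein and Zelevinsky (\cite[Section 6]{BZ76}).
Proposition \ref{rankbound} is a form of the familiar bound for a degenerate
principal series by its Richardson orbit (compare \cite{MW87} and
\cite[Chapter 7]{CM93}). We prove all of these below. The idea of describing the
closure of a special orbit as an intersection of closures of Richardson orbits is,
as we remember it, due to Kempken (\cite{K83}); we have not checked this
attribution, and we use no result of that kind.

In Section 2 we choose the place and write down the two induced representations.
Section 3 bounds the ranks of the powers of $X$ for an arbitrary degenerate
principal series. In Section 4 we combine the bounds and prove Theorem \ref{main}.


\section{Unramified Representations and Arthur Parameters}

Let $k$ be a non-archimedean local field of characteristic zero, let $\nu$ be its
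normalized absolute value, and put $G=\Sp_{2n}(k)$. Normalized parabolic induction
is denoted by $\times$ and $\rtimes$, and unions of multisets are written as sums.

\subsection{Satake Parameters and Degenerate Principal Series}

An irreducible unramified representation $\sigma$ of $G$ is the unique irreducible
unramified subquotient of some $\chi_1\times\cdots\times\chi_n\rtimes1$, where the
$\chi_i$ are unramified characters of $k^*$, not necessarily unitary. The multiset
$$
c(\sigma)=\{\chi_1,\ldots,\chi_n,1,\chi_n^{-1},\ldots,\chi_1^{-1}\}
$$
depends only on $\sigma$ and determines it (\cite{C79}). The values of its members
at a uniformizer are the Satake eigenvalues. We use the same notation $c(\cdot)$
for general linear groups. For an unramified character $\chi$ and $b\geq1$, put
$$
\seg{\chi,b}=\{\nu^{\frac{b-1}{2}}\chi,\ \nu^{\frac{b-3}{2}}\chi,\ \ldots,\
\nu^{\frac{1-b}{2}}\chi\}.
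$$

By a {\bf degenerate principal series} we mean a representation
\begin{equation}\label{dps}
\rho=\chi_1({\det}_{e_1})\times\cdots\times\chi_d({\det}_{e_d})\rtimes1_{\Sp_{2e_0}},
\end{equation}
with $\chi_i$ unramified and $e_0+e_1+\cdots+e_d=n$. Its {\bf block sizes} are the
$2d+1$ numbers $e_1,\ldots,e_d,2e_0,e_d,\ldots,e_1$; the middle one is kept in the
list even if it is zero. The representation $\rho$ has a nonzero unramified vector
by the Iwasawa decomposition. By induction in stages, it embeds in an unramified
principal series with multiset
\begin{equation}\label{cdps}
\sum_{i=1}^d\bigl(\seg{\chi_i,e_i}+\seg{\chi_i^{-1},e_i}\bigr)+\seg{1,2e_0+1}.
\end{equation}
Hence $\sigma$ is a subquotient of $\rho$ whenever $c(\sigma)$ equals \eqref{cdps}.

\subsection{The Choice of a Local Place}

\begin{defn}\label{type}
Let $\ul{q}$ be a partition of $2n+1$. An irreducible unramified representation
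$\sigma$ of $G$ is {\bf of type $\ul{q}$} if one can write
\begin{equation}\label{ctype}
c(\sigma)=\sum_{i=1}^t\bigl(\seg{\chi_i,n_i}+\seg{\chi_i^{-1},n_i}\bigr)
+\sum_{i=1}^l\seg{1,s_i},
\end{equation}
where $s_1\geq\cdots\geq s_l$ are odd and the parts of $\ul{q}$ are, in some order,
$n_1,n_1,\ldots,n_t,n_t,s_1,\ldots,s_l$.
\end{defn}

Since $2n+1$ is odd, so is $l$.

\begin{prop}\label{place}
If $\pi\in\wt{\Pi}_\psi(\epsilon_\psi)$, then $\pi_v$ is of type $\ul{p}(\psi)$ for
some finite place $v$.
\end{prop}

\begin{proof}
As $\tau_i$ is self-dual, $\omega_{\tau_i}$ corresponds to an extension of $F$ of
degree at most two. Infinitely many places split completely in the compositum of
these extensions. Choose such a place $v$ at which the last assertion of Theorem
\ref{arthur} holds. Then each multiset $c(\tau_{i,v})$ is stable under inversion
and has product $\omega_{\tau_i,v}=1$. Therefore the unique unramified character of
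order two occurs in it an even number of times. So $c(\tau_{i,v})$ is a sum of
pairs $\{\chi,\chi^{-1}\}$, together with one trivial character if $a_i$ is odd. In
that case $b_i$ is odd. Thus
$$
c(\pi_v)=\sum_{i=1}^r\ \sum_{\chi\in c(\tau_{i,v})}\seg{\chi,b_i}
$$
has the form \eqref{ctype} with $\ul{q}=\ul{p}(\psi)$.
\end{proof}

\subsection{Two Degenerate Principal Series}

Let $\sigma$ satisfy \eqref{ctype}. For $1\leq i<l$, put $m_i=(s_i+s_{i+1})/2$ and
$\mu_i=\nu^{(s_{i+1}-s_i)/4}({\det}_{m_i})$. Define
\begin{align*}
\rho_0&=\chi_1({\det}_{n_1})\times\cdots\times\chi_t({\det}_{n_t})
\times\mu_1\times\mu_3\times\cdots\times\mu_{l-2}\rtimes1_{\Sp_{s_l-1}},\\
\rho_1&=\chi_1({\det}_{n_1})\times\cdots\times\chi_t({\det}_{n_t})
\times\mu_2\times\mu_4\times\cdots\times\mu_{l-1}\rtimes1_{\Sp_{s_1-1}}.
\end{align*}
When $l=1$, no $\mu_i$ occurs and $\rho_0=\rho_1$.

\begin{lem}\label{two}
Let $\delta\in\{0,1\}$. Then $\sigma$ is a subquotient of $\rho_\delta$. The block
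sizes of $\rho_\delta$ can be listed as $n_1,n_1,\ldots,n_t,n_t,s'_1,\ldots,s'_l$ in
such a way that
\begin{equation}\label{sums}
s'_1+\cdots+s'_h=s_1+\cdots+s_h-\delta
\end{equation}
for all $0\leq h\leq l$ with $h\equiv\delta\pmod 2$.
\end{lem}

\begin{proof}
For integers $a,b\geq0$, the multisets of integers $[-a,a]+[-b,b]$ and
$[-a,b]+[-b,a]$ are equal. Taking $2a+1=s_i$ and $2b+1=s_{i+1}$, we get
\begin{equation}\label{regroup}
\seg{1,s_i}+\seg{1,s_{i+1}}
=\seg{\nu^{(s_{i+1}-s_i)/4},m_i}+\seg{\nu^{(s_i-s_{i+1})/4},m_i}.
\end{equation}
So the multiset \eqref{cdps} of $\rho_\delta$ is $c(\sigma)$, which proves the first
assertion. For the second, take
$$
(s'_1,\ldots,s'_l)=
\begin{cases}
(m_1,m_1,m_3,m_3,\ldots,m_{l-2},m_{l-2},s_l-1)&\text{if }\delta=0,\\
(s_1-1,m_2,m_2,m_4,m_4,\ldots,m_{l-1},m_{l-1})&\text{if }\delta=1,
\end{cases}
$$
and use $2m_i=s_i+s_{i+1}$.
\end{proof}


\section{Twisted Jacquet Modules of Degenerate Principal Series}

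In this section $\Fg$ is the Lie algebra of $G=\Sp_{2n}(k)$. Fix a cocharacter $\CH$
defined over $k$, with grading $\Fg=\bigoplus\Fg_i$, an element $X\in\Fg_{-2}$, and
a nontrivial character $\psi_k$ of $k$. Put
$$
V=\exp(\Fg_{\geq2}),\qquad \theta(u)=\psi_k(\tr(X\log u)).
$$
Then $X$ is nilpotent, and $\theta$ is a character of $V$ with open kernel. For a
smooth representation $\sigma$ of $G$, the twisted Jacquet module
$J_{V,\theta}(\sigma)$ is the largest quotient on which $V$ acts by $\theta$. The
unipotent group $V$ is the union of compact open subgroups
$V_1\subset V_2\subset\cdots$, so $J_{V,\theta}$ is an exact functor
(\cite[Proposition 2.35]{BZ76}).

Let $\rho$ be a degenerate principal series \eqref{dps}, and let $P$ be the
parabolic subgroup from which it is induced.

\begin{lem}\label{loc}
If $J_{V,\theta}(\rho)\neq0$, then $\theta$ is trivial on $V\cap g^{-1}Pg$ for some
$g\in G$.
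\end{lem}

\begin{proof}
A vector $f\in\rho$ is a locally constant function on $G$. It is left invariant
under every unipotent element of $P$, and its support is a compact open subset of
the compact space $P\bs G$. Let $L\neq0$ be a linear form on $\rho$ with
$L(\rho(u)f)=\theta(u)L(f)$ for $u\in V$. Let $Z\subset P\bs G$ be the set of points
all of whose neighborhoods contain the support of some $f$ with $L(f)\neq0$. This
set is closed and $V$-stable. If $f$ vanishes on $Z$, then $L(f)=0$, as one sees by
cutting the support of $f$ into finitely many small compact open sets. In
particular, $Z$ is not empty.

Let $Z_m$ be the set of points of $Z$ which are fixed by some element of the
compact set $V_m\smallsetminus\ker\theta$. It is closed and $V_m$-stable. If the
lemma is false, then $Z=\bigcup_mZ_m$. By Baire's theorem, there are then an index
$m$ and an open set $\Omega\subset P\bs G$ with
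$\emptyset\neq\Omega\cap Z\subset Z_m$. Choose $f$ supported in $\Omega$ with
$L(f)\neq0$, and put
$$
f'=\int_{V_m}\theta(u)^{-1}\rho(u)f\,du,
$$
where $V_m$ has volume one. The integral is a finite sum, so $L(f')=L(f)\neq0$.

Now $f$ vanishes on the $V_m$-stable set $Z\smallsetminus Z_m$, and hence so does
$f'$. If $Pg\in Z_m$, choose $u\in V_m$ with $gug^{-1}\in P$ and $\theta(u)\neq1$.
Since $gug^{-1}$ is unipotent,
$$
\theta(u)f'(g)=f'(gu)=f'(gug^{-1}\cdot g)=f'(g),
$$
and so $f'(g)=0$. Thus $f'$ vanishes on $Z$, which contradicts $L(f')\neq0$.
\end{proof}

\begin{prop}\label{rankbound}
Suppose that $J_{V,\theta}(\sigma)\neq0$ for some subquotient $\sigma$ of $\rho$.
Then the dimension of the kernel of $X^j$ on $k^{2n}$ is at least the sum of any
$j$ entries of the list of block sizes of $\rho$.
\end{prop}

\begin{proof}
By exactness and Lemma \ref{loc}, $\theta$ is trivial on $V\cap P'$ for a conjugate
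$P'$ of $P$. Let $\Fp'$ and $\Fn'$ be the Lie algebras of $P'$ and of its unipotent
radical. For $A\in\Fg_{\geq2}\cap\Fp'$ we have $\psi_k(x\,\tr(XA))=\theta(\exp xA)=1$
for all $x\in k$, whence $\tr(XA)=0$. Taking orthogonal complements for the
nondegenerate trace form on $\Fg$, we obtain
$$
X\in(\Fg_{\geq2}\cap\Fp')^\perp=(\Fg_{\geq2})^\perp+(\Fp')^\perp=\Fg_{\geq-1}+\Fn'.
$$
Choose $Y\in\Fn'$ with $Y-X\in\Fg_{\geq-1}$. Then $x^2\Ad(\CH(x))Y$ tends to $X$ as
$x\to0$ in $k^*$. Since rank cannot increase in a limit, $\rank X^j\leq\rank Y^j$.

The group $P'$ is the stabilizer of a flag $0=W_0\subset\cdots\subset W_N=k^{2n}$
such that the numbers $\dim W_i/W_{i-1}$ are the block sizes, and
$YW_i\subset W_{i-1}$. Let $I\subset\{1,\ldots,N\}$ have $j$ elements, let $j_i$ be
the number of elements of $I$ which are at most $i$, and put
$r_i=\dim Y^{j_i}W_i$. If $i\in I$, then $Y^{j_i}W_i\subset Y^{j_{i-1}}W_{i-1}$, so
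$r_i\leq r_{i-1}$. If $i\notin I$, then $j_i=j_{i-1}$, so
$r_i\leq r_{i-1}+\dim W_i/W_{i-1}$. As $r_0=0$, it follows that
\[
\rank Y^j=r_N\leq\sum_{i\notin I}\dim W_i/W_{i-1}=2n-\sum_{i\in I}\dim W_i/W_{i-1}.
\qedhere
\]
\end{proof}


\section{Proof of the Main Result}

We first prove a local version of Theorem \ref{main}, keeping the notation of
Sections 2 and 3.

\subsection{The Local Upper Bound}

\begin{thm}\label{local}
Let $\sigma$ be an irreducible unramified representation of $G$ of type $\ul{q}$,
and let $\ul{p}$ be the Jordan type of $X$. If $J_{V,\theta}(\sigma)\neq0$, then
$\ul{p}\leq\eta(\ul{q})$.
\end{thm}

\begin{proof}
Put $\ul{c}=(\ul{q}^-)_{\Sp}=[c_1c_2\cdots]$, and extend all partitions by zeros. For
$j\geq0$, let $Q_j$, $C_j$ and $K_j$ be the sums of the $j$ largest parts of
$\ul{q}$, $\ul{c}$ and $\ul{p}^t$, respectively. Then $C_j\leq Q_j$ and
$K_j=\dim\ker X^j$. Transposition reverses the dominance order, so we have to prove
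that $C_j\leq K_j$ for all $j$.

\textbf{Step 1.} We claim that
\begin{equation}\label{key}
K_j\geq2\lfloor Q_j/2\rfloor\qquad\text{for all }j\geq0.
\end{equation}
We may assume that $j$ is at most the number $2t+l$ of parts of $\ul{q}$, since
afterwards $Q_j$ is constant and $K_j$ does not decrease. Arrange
$n_1,n_1,\ldots,n_t,n_t,s_1,\ldots,s_l$ in non-increasing order, keeping the two
copies of each $n_i$ adjacent and the $s_i$ in their given order. The first $j$
terms are $s_1,\ldots,s_h$, for some $h\geq0$, together with $j-h$ of the terms
$n_i$. Let $\delta\in\{0,1\}$ be congruent to $h$ modulo $2$. Apply Proposition
\ref{rankbound} to $\rho_\delta$, choosing the same $j-h$ terms $n_i$ and the block
sizes $s'_1,\ldots,s'_h$ of Lemma \ref{two}. By \eqref{sums},
$$
K_j\geq Q_j-\delta.
$$
This gives \eqref{key} unless $h$ is odd and $Q_j$ is even.

In that case $s_1+\cdots+s_h$ is odd, so the chosen terms $n_i$ have odd sum. They
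consist of complete pairs and at most one further term, so there is such a further
term and $j-h$ is odd. Hence $j$ is even. If $(\ ,\ )$ denotes the symplectic form
on $k^{2n}$, then the bilinear form $(X^jw,w')=\pm(X^{j/2}w,X^{j/2}w')$ is
alternating. Thus $X^j$ has even rank, and $K_j$ is even. Now $K_j\geq Q_j-1$ gives
$K_j\geq Q_j$, and the claim is proved.

\textbf{Step 2.} If $C_j$ is even, then $C_j\leq2\lfloor Q_j/2\rfloor\leq K_j$ by
\eqref{key}. Suppose that $C_j$ is odd. Each odd part of $\ul{c}$ has even
multiplicity, so the parts larger than any given number have even sum. Therefore
$c_j$ is odd and $c_{j+1}=c_j$. In particular, $C_{j-1}$ and $C_{j+1}$ are even, and
$$
2C_j=C_{j-1}+C_{j+1}\leq K_{j-1}+K_{j+1}\leq2K_j.
$$
The last inequality holds because the parts of $\ul{p}^t$ are non-increasing.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that $\varphi^{\psi_{\ul{p},\ul{a}}}(g)\neq0$ for some $\varphi\in\pi$. By
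Proposition \ref{place}, there is a finite place $v$ such that $\pi_v$ is of type
$\ul{p}(\psi)$. In Section 3, take $k=F_v$, $\psi_k=\psi_{F,v}$, $\CH=\CH_{\ul{p}}$
and $X=X_{\ul{p},\ul{a}}$. Then $V=V_{\ul{p},2}(F_v)$, and $\theta$ is the
restriction of $\psi_{\ul{p},\ul{a}}$ to $V$.

After replacing $\varphi$ by its right translate by $g_v$, we may assume that
$g_v=1$. Then $g$ commutes with $V$, and \eqref{fc} shows that the nonzero linear
form $L(\varphi')=(\varphi')^{\psi_{\ul{p},\ul{a}}}(g)$ on $\pi$ satisfies
$L(\pi(u)\varphi')=\theta(u)L(\varphi')$ for $u\in V$. As a representation of
$\Sp_{2n}(F_v)$, the space of automorphic forms in $\pi$ is a sum of copies of
$\pi_v$, and $L$ is nonzero on one of them. Hence $J_{V,\theta}(\pi_v)\neq0$, and
Theorem \ref{local} gives $\ul{p}\leq\eta(\ul{p}(\psi))$.

This applies to every $\ul{p}\in\Fp^m(\pi)$, which proves Part (2) of Conjecture
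\ref{conj}, and therefore also Part (1). \qed

\begin{rmk}
Theorem \ref{local} holds in every residual characteristic, and $\sigma$ need not
be unitary. Accordingly, the bound in Theorem \ref{main} holds for any irreducible
representation realized in the space of automorphic forms which has one local
component of type $\ul{p}(\psi)$, whether or not it is square-integrable. The method
proves only vanishing, and gives no information on Part (3) of Conjecture
\ref{conj}.
\end{rmk}


\end{document}
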